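\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\ep}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf The quasiclassical limit of the symmetry constraint of the KP hierarchy and the analyticity of the initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formally, the quasiclassical limit takes the symmetry constraint of the KP hierarchy to the generalized Zakharov reduction. We ask for which smooth WKB data the solutions really have this limit. For every order of the constraint, every number of sources and every flow, except for the scalar defocusing NLS hierarchy, we prove that convergence near a generic point of the initial line forces the data to be real-analytic there. This is so even when the limit system is strictly hyperbolic. For the focusing and the multicomponent defocusing NLS equations with periodic data and distinct phase gradients, the limit holds if and only if the data are real-analytic.
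\end{abstract}

{\bf Keywords}: quasiclassical limit; constrained KP hierarchy; Zakharov reduction; self-consistent sources; vector NLS equation; Riccati equation; analytic regularity

\section{Introduction}

Many systems of hydrodynamic type are obtained from soliton equations by a quasiclassical limit \cite{Z,TT}. Zakharov \cite{Z} derived the multilayer Benney equations in this way from the vector nonlinear Schr\"odinger (NLS) equation. Xiao and Zeng \cite{XZ} treated the general symmetry constraint of the KP hierarchy. They obtained the generalized Zakharov reduction of the dispersionless KP (dKP) hierarchy, which is the stationary case of their dKP hierarchy with self-consistent sources. The Hamiltonian structures and Frobenius manifolds behind such reductions have since been studied in \cite{LZZ,Ma}. These works are formal: they do not ask whether a solution which has WKB form initially keeps this form.

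Rigorous results are available for equations of NLS type. The limit holds for a short time if the data are analytic \cite{Ge,Th,CG}, and for the scalar defocusing equation Sobolev regularity is enough \cite{Gr,BKZ}. Bridges, Kostianko and Schneider \cite{BKS} proved validity for two coupled equations with analytic data, and noted that short-wave instabilities make a Sobolev theory problematic. In the scalar focusing case the limit system is elliptic, so its solvability already restricts the data \cite{Me}. It does not force them to be analytic, since a solution for $T>0$ may have smooth non-analytic boundary values. Immediate oscillations were observed numerically for some non-analytic data by Clarke and Miller \cite{CM}, and were proved for a square barrier in \cite{JM}.

In this paper we prove that analyticity is \emph{necessary} for the limit described in \cite{XZ} (Theorem \ref{t1}). The result is local, uses only positive times, and applies to each individual datum. It covers all flows of the constrained hierarchies, under an explicit generic condition, whatever the type of the limit system. To our knowledge it is new even for the NLS equations. Combined with a standard existence argument, it characterizes the data for which the limit holds for the vector NLS and Yajima--Oikawa equations (Theorem \ref{t2}).

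Section 2 recalls the constrained KP hierarchy and its linear problem. In section 3 we state the results. Section 4 studies the pairs of points of the spectral curve which carry growing waves. In section 5 we attach a Riccati equation to each such pair and deduce analyticity. Section 6 contains the converse for the second flow, and examples.

\section{The constrained KP hierarchy}

Let $\ep>0$ and
\[
\hbar=\ep/\kappa,\qquad \kappa\in\{1,i\},\qquad D=\hbar\partial_X .
\]
The scaling of \cite{XZ} is $\kappa=1$, and the oscillatory scaling of the NLS equation is $\kappa=i$. We treat both. Fix $n\ge1$, $N\ge1$, $m\ge2$, and put $d=n+N$, $R=n-1+2N$. The symmetry constraint \cite{OS} is
\begin{equation}
L^n=D^n+\sum_{l=0}^{n-2}u_lD^l+\sum_{j=1}^Nq_jD^{-1}r_j .
\end{equation}
Its $m$-th flow, with $T=T_m$ and $B=(L^m)_{\ge0}$, is
\begin{equation}\label{ckp}
\hbar(L^n)_T=[B,L^n],\qquad \hbar q_{j,T}=Bq_j,\qquad \hbar r_{j,T}=-B^*r_j ,
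\end{equation}
where $D^*=-D$. The solutions of (\ref{ckp}) are the $T_n$-independent solutions of the KP hierarchy with self-consistent sources \cite{XZ}. Where $q_j\ne0$ we use the variables
\begin{equation}
v_j=q_jr_j,\qquad p_j=Dq_j/q_j,\qquad W=(u_l,v_j,p_j)\in\mathbb C^R ,
\end{equation}
in which $q_jD^{-1}r_j=(D-p_j)^{-1}v_j$ exactly.

The linear problem, with spectral parameter $z$, is
\begin{subequations}\label{lin}
\begin{gather}
(L^n)_{\ge0}\psi+\sum_jq_j\phi_j-z\psi=0,\qquad D\phi_j-r_j\psi=0,\label{linx}\\
\hbar\psi_T=B\psi,\qquad \hbar\phi_{j,T}=(D^{-1}r_jB)_{\ge0}\psi .\label{lint}
\end{gather}
\end{subequations}
Let us recall why it is compatible. Denote the left sides of (\ref{linx}) by $J_0$ and $J_j$. We have $(D^{-1}rB)_{<0}=D^{-1}(B^*r)$ and $(BqD^{-1}r)_{<0}=(Bq)D^{-1}r$. With these identities, (\ref{ckp}) and (\ref{lint}) give $\partial_TJ_j=0$, and $\hbar\partial_TJ_0=BJ_0$ modulo $J_1,\dots,J_N$ and their $X$-derivatives.

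The functions $g_j=q_j\phi_j$ satisfy
\begin{equation}\label{g}
Dg_j=p_jg_j+v_j\psi,\qquad
\hbar g_{j,T}=\frac{Bq_j}{q_j}\,g_j+\big((D-p_j)^{-1}v_jB\big)_{\ge0}\psi .
\end{equation}
Given positive functions $\rho_j(X)$, put $\Psi=(\psi,D\psi,\dots,D^{n-1}\psi,g_1/\rho_1,\dots,g_N/\rho_N)^t$. Then (\ref{lin}) becomes a compatible $d\times d$ system
\begin{equation}\label{MK}
\ep\Psi_X=\kappa M\Psi,\qquad \ep\Psi_T=\kappa K\Psi .
\end{equation}
The entries of $M$ and $K$ are polynomials, independent of $\ep$, in $z$, $\rho_j^{\pm1}$, $D\rho_j$ and $D^sW$ with $0\le s\le n+m-2$. To see the bound on $s$, give $D,p_j,u_l,z,v_j$ the weights $1,1,n-l,n,n+1$. For $l<n$ the coefficients in $D^lB\psi$ have weight at most $n+m-1$. In (\ref{g}), $Bq_j/q_j$ has weight $m$, while the last term has weight $n+m$ and contains $v_j$.

\section{Quasiclassical limit}

We prescribe the WKB data
\begin{equation}\label{data}
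u_l=U_l(X),\qquad q_j=\rho_j(X)e^{S_j(X)/\hbar},\qquad r_j=\sigma_j\rho_j(X)e^{-S_j(X)/\hbar}\qquad(T=0).
\end{equation}
Here $\sigma_j=\pm1$, and $U_l$, $S_j$, $\rho_j>0$ are real $C^\infty$ functions independent of $\ep$. We put $P_j=S_j'$ and call $Z=(U_l,\rho_j,P_j)\in\mathbb R^R$ the profile. The formal limit found in \cite{XZ} is the Lax function
\begin{equation}\label{Lam}
\Lambda(p)=p^n+\sum_{l=0}^{n-2}u_lp^l+\sum_{j=1}^N\frac{v_j}{p-p_j},\qquad \B=(\Lambda^{m/n})_{\ge0},
\end{equation}
with the equations
\begin{equation}\label{dkp}
\Lambda_T=\B_p\Lambda_X-\B_X\Lambda_p,\qquad p_{j,T}=[\B(p_j)]_X,\qquad v_{j,T}=[v_j\B_p(p_j)]_X
\end{equation}
and the initial value $W_0(X)=(U_l,\sigma_j\rho_j^2,P_j)$.

Suppose that for all small $\ep$ we have a smooth solution $W^\ep$ of (\ref{ckp}), (\ref{data}) on a fixed rectangle $|X-X_0|\le X_1$, $0\le T\le T_1$. We call this family \emph{regular at $X_0$} if
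\begin{equation}\label{reg}
W^\ep(X,T)\to W_0(X_0),\qquad \ep^s\partial_X^sW^\ep(X,T)\to0\quad(1\le s\le n+m-2)
\end{equation}
as $(X,T,\ep)\to(X_0,0,0)$. This is much less than a WKB expansion. It holds, for instance, if $W^\ep$ converges uniformly on the rectangle and its $X$-derivatives stay bounded. No boundary condition or rate of convergence is required.

Until the end of section 5, $\Lambda$ and $\B$ denote the functions (\ref{Lam}) of $p$ evaluated at $W_0(X_0)$. We use two alternative hypotheses.
\begin{itemize}
\item[(G)] $\Lambda'$ has $R$ distinct zeros $c_1,\dots,c_R\in\mathbb C$. The numbers $\Lambda(c_s)$ are pairwise distinct, and so are the numbers $\B'(c_s)$. Moreover $(\kappa,n,N,\sigma_1)\ne(i,1,1,+1)$.
\item[(D)] $\kappa=i$, $n=1$, $m=2$, and either all $\sigma_j=-1$, or $N\ge2$ and all $\sigma_j=+1$.
\end{itemize}
The $\Lambda(c_s)$ are the Riemann invariants of (\ref{dkp}), and the $-\B'(c_s)$ are its characteristic speeds.

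\begin{theorem}\label{t1}
Let $P_1(X_0),\dots,P_N(X_0)$ be distinct, and assume (G) or (D). If (\ref{ckp}), (\ref{data}) has a family of solutions which is regular at $X_0$, then $Z$ is real-analytic near $X_0$.
\end{theorem}

The case excluded in (G) is the scalar defocusing NLS hierarchy. It must be excluded, because for $m=2$ the limit holds there for all $H^\infty$ data \cite{Gr}.

\begin{theorem}\label{t2}
Let $\kappa=i$, $m=2$ and $n\in\{1,2\}$. Let $Z$ be smooth and $2\pi$-periodic, and suppose that at every point the $P_j$ are distinct and (G) or (D) holds. The following are equivalent.
\begin{itemize}
\item[(a)] $Z$ is real-analytic.
\item[(b)] For some $T_0>0$ and all small $\ep$ there are solutions of (\ref{ckp}), (\ref{data}) on $\mathbb R\times[0,T_0]$ such that $W^\ep$ differs from a smooth solution of (\ref{dkp}) by $O(\ep)$, uniformly and with each $X$-derivative.
\item[(c)] For every $X_0$ there is a family of solutions which is regular at $X_0$.
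\end{itemize}
\end{theorem}

We first check that (G) is a generic condition.

\begin{lemma}
For all $n,N,m$, the conditions on the $c_s$ in (G) hold for $W$ outside a proper algebraic subset.
\end{lemma}

\begin{proof}
They say that a certain rational function of $W$ does not vanish, so one complex example is enough. Take the polynomial part $\Lambda_+$ and the $p_j$ generic, and all $v_j$ of small size $\eta$. Up to $O(\eta)$, the $c_s$ are the $n-1$ zeros of $\Lambda_+'$ and the pairs $p_j\pm(v_j/\Lambda_+'(p_j))^{1/2}$. On each such pair the values of both $\Lambda$ and $\B'$ split at order $\eta^{1/2}$. So all the conditions hold, except possibly $\B'(c)\ne\B'(c')$ for two critical points $c,c'$ near zeros of $\Lambda_+'$.

This case needs $n\ge3$, and such $c,c'$ satisfy $(c-p_1)^2\ne(c'-p_1)^2$. The triples $(W,c,c')$ with this inequality and $\Lambda'(c)=\Lambda'(c')=0$ form an irreducible variety of dimension $R$, since the two equations can be solved for $u_1$ and $v_1$. The function $\B'(c)-\B'(c')$ is not identically zero on it: take $c$ near $p_1$ and $c'$ near a zero of $\Lambda_+'$. Its zeros therefore lie over a proper algebraic set of $W$, which we avoid by a small perturbation.
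\end{proof}

\section{Unstable pairs of the Lax function}

The real rational function $\Lambda$ has degree $d$. Let $\mathcal C$ be the set of pairs $(a,b)$, $a\ne b$, such that $\Lambda(a)=\Lambda(b)$ is a finite noncritical value. This is a smooth algebraic curve covering the set of such values. The function $b-a$ is not constant on any component of $\mathcal C$, because $\Lambda$ is not periodic. Put
\[
\V=\frac{\B(b)-\B(a)}{b-a}.
\]
We call $(a,b)\in\mathcal C$ \emph{unstable} if
\begin{equation}\label{unst}
\kappa(b-a)=ik\ \text{ with }k>0,\qquad \im\V<0 .
\end{equation}
Such a pair corresponds to a growing wave $\exp(ik(X+\V T)/\ep)$. This description of instabilities by pairs of roots is familiar from the squared eigenfunction method for the vector NLS equation \cite{FMMW,LZ}. What we need is that these waves detect every variation of the profile. For $\dot Z=(\dot U_l,\dot\rho_j,\dot P_j)\in\mathbb C^R$ put
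\begin{equation}\label{f}
f_{ab}(\dot Z)=\sum_{l=0}^{n-2}\dot U_la^l+\sum_{j=1}^N\sigma_j\rho_j\,
\frac{(a+b-2P_j)\dot\rho_j+\rho_j\dot P_j}{(a-P_j)(b-P_j)},
\end{equation}
with $\rho_j,P_j$ taken at $X_0$.

\begin{proposition}\label{p1}
If the $P_j$ are distinct and (G) or (D) holds, there are $R$ unstable pairs whose forms $f_{ab}$ are linearly independent.
\end{proposition}

\begin{proof}
Suppose that $f_{ab}(\dot Z)=0$ for all unstable pairs. We show below that then $f_{ab}(\dot Z)=0$ on all of $\mathcal C$. Granting this, let $a\to\infty$ and $b\to P_j$ along $\mathcal C$, so that $b-P_j\sim\sigma_j\rho_j^2a^{-n}$. Then $f_{ab}=\dot\rho_ja^n/\rho_j+o(a^n)$, so all $\dot\rho_j$ vanish. Next $f_{ab}=\dot P_ja^{n-1}+o(a^{n-1})$, so all $\dot P_j$ vanish. Finally all $\dot U_l$ vanish. Thus $\dot Z=0$, as required.

\medskip\noindent
1. \emph{Hypothesis (G).} The monodromy group of $\Lambda$ is transitive and generated by transpositions, so it is the symmetric group and $\mathcal C$ is irreducible. It therefore suffices to find infinitely many unstable pairs.

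Put $c=(a+b)/2$. We first find one pair $a\ne b$ with
\begin{equation}\label{chord}
\Lambda(a)=\Lambda(b)\ne\infty,\qquad \kappa(b-a)\in i\mathbb R,\qquad c\notin\mathbb R .
\end{equation}
If $\kappa=1$, use the branch $a\to\infty$, $b\to P_1$, on which $b-a$ takes all large imaginary values. If $\kappa=i$ and $n\ge3$, use the branch $a\to\infty$, $b\sim\omega a$, $\omega=e^{2\pi i/n}$. There $b-a$ takes all large real values, and $2c/(b-a)$ tends to the nonreal number $(\omega+1)/(\omega-1)$. If $\kappa=i$, $n=N=1$ and $\sigma_1=-1$, the curve is $(c-P_1)^2=(b-a)^2/4-\rho_1^2$, and any small real $b-a$ will do.

There remains $\kappa=i$, $n\le2$, $d\ge3$, where we use the classical boundary argument for univalence. If (\ref{chord}) has no solution, then $\Lambda$ is injective on each line $\im p=t>0$. The image of the line, together with $\infty$, is a Jordan curve. The number of roots of $\Lambda(p)=z$ in $\im p>t$ is constant for $z$ on each side of this curve. The two constants differ by one, since exactly one root crosses the line when $z$ crosses the curve at a noncritical value. One constant is zero, since for large positive $z$ all roots are real. Letting $t\to0$, we see that every $z$ has at most one root in the upper half-plane, and by conjugation at most one in the lower. For nonreal $z$ this gives $d\le2$, a contradiction.

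The function $b-a$ is open on a local branch of $\Lambda(a)=\Lambda(b)$ through the pair just found. So (\ref{chord}) has solutions in $\mathcal C$ for infinitely many real values of $h=(b-a)^2$. Both $\V$ and
\[
\Pi=\frac{\Lambda(b)-\Lambda(a)}{b-a}\prod_j(a-P_j)(b-P_j)
\]
are real polynomials in $(c,h)$, and the leading term of $\Pi$ in $c$ is $nc^R$. At $h=0$ the roots of $\Pi$ are the $c_s$, where $\V$ takes the distinct values $\B'(c_s)$. Hence, for all but finitely many $h$, $\V(\cdot,h)$ takes distinct values at the roots of $\Pi(\cdot,h)$. Applying this to the roots $c\ne\bar c$ shows that $\V(c,h)$ is not real. One of the pairs $\{a,b\}$, $\{\bar a,\bar b\}$, suitably ordered, is then unstable.

\medskip\noindent
2. \emph{Hypothesis (D).} Now $\mathcal C$ may be reducible, but $\V=a+b$ and $f_{ab}=f_{ba}$. Since $b-a$ is open, it suffices to find on each component $\mathcal C_1$ one pair with $\im a=\im b<0$.

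Let $H=\{z:\sigma_1\im z>0\}$. For $z\in H$ no root of $\Lambda=z$ is real, so we may count the roots in each half-plane by letting $z\to\infty$. If $\sigma_1=-1$, all of them lie in the lower half-plane, which is exactly $\Lambda^{-1}(H)$. If $\sigma_1=+1$, all but one do. The two projections of $\mathcal C_1$ are coverings of the same degree $e$. So over a noncritical $z$ there are $e(N+1)$ pairs in $\mathcal C_1$, of which $2e$ contain a given root. In both cases, therefore, the part of $\mathcal C_1$ over $H$ has a connected component $\mathcal C_2$ on which $\im a<0$ and $\im b<0$.

Let $O_1,O_2$ be the components of $\Lambda^{-1}(H)$ in which $a,b$ vary. Let $m_s(z)$ be the mean of $\im p$ over the roots of $\Lambda=z$ in $O_s$. The projections of $\mathcal C_2$ have constant degrees, so the mean of $\im(b-a)$ over the fibre of $\mathcal C_2$ is $m_2(z)-m_1(z)$. This is zero if $O_1=O_2$.

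If $O_1\ne O_2$, then $\sigma_1=+1$. The function $m_1$ is negative, harmonic and bounded on $H$, and tends to zero at infinity. So it has a negative limit along some sequence $z_\nu\to w\in\mathbb R$. The equation $\Lambda=w$ has at most one root in the open upper half-plane, counted with multiplicity, because this is true for nearby $z\in H$. By conjugation it has at most one in the open lower half-plane. That root is the limit of roots in $O_1$, hence $m_2(z_\nu)\to0$. Thus $m_2-m_1$ takes positive values, and by symmetry also negative ones.

In either case $\im(b-a)$ cannot have a strict constant sign on the connected set $\mathcal C_2$, so it vanishes somewhere.
\end{proof}

\section{Riccati equations and analyticity}

We now prove Theorem \ref{t1}. In (\ref{MK}) we take the $\rho_j$ from (\ref{data}). At $T=0$, with $\Psi=(\psi_0,\dots,\psi_{n-1},\varphi_1,\dots,\varphi_N)^t$, the $X$-equation reads
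\[
D\psi_l=\psi_{l+1}\ \ (l<n-1),\qquad
D\psi_{n-1}=z\psi_0-\sum_lU_l\psi_l-\sum_j\rho_j\varphi_j,
\]
\[
D\varphi_j=\sigma_j\rho_j\psi_0+P_j\varphi_j .
\]
So $M|_{T=0}=M_0(z)+\dot M(\zeta)$, where $\zeta=Z(X)-Z(X_0)$ and $\dot M$ is linear. This matrix does not contain $\ep$.

For noncritical $z$ the eigenvalues of $M_0(z)$ are the $d$ roots of $\Lambda=z$. The right eigenvector for a root $a$ is
\[
e(a)=\big(1,a,\dots,a^{n-1},\ \sigma_j\rho_j/(a-P_j)\big)^t .
\]
The left eigenvector $\ell(b)$ can be normalized so that its last $N+1$ entries are $1$ and $-\rho_j/(b-P_j)$. Multiplying out gives
\begin{equation}\label{elem}
\ell(b)\dot M(\zeta)e(a)=-f_{ab}(\zeta).
\end{equation}
By (\ref{reg}), $M\to M_0(z)$ and $K\to K_0(z)$ as $(X,T,\ep)\to(X_0,0,0)$, where $K_0$ is the matrix for the constant solution $W=W_0(X_0)$. For that solution $B=\B(D)$, and $e(a)\exp((aX+\B(a)T)/\hbar)$ solves (\ref{MK}) by (\ref{lin}) and (\ref{g}). Hence $K_0e(a)=\B(a)e(a)$.

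Fix an unstable pair $(a,b)$ and let $z_0=\Lambda(a)$. By (\ref{unst}), $\re\kappa\B(a)<\re\kappa\B(b)$. Divide the roots at $z_0$ into those with $\re\kappa\B\le\re\kappa\B(a)$, denoted $a_\alpha$, and the others, denoted $b_\beta$. On a small closed disc $\Delta$ about $z_0$ the roots are holomorphic and
\begin{equation}\label{gap}
\re\kappa\big(\B(b_\beta)-\B(a_\alpha)\big)\ge g>0 .
\end{equation}
Write vectors and matrices in blocks with respect to the basis $e(a_\alpha),e(b_\beta)$. A space of solutions which is a graph $\Psi_2=Y\Psi_1$ satisfies
\begin{equation}\label{ric}
\ep Y_X=\kappa\,(M_{21}+M_{22}Y-YM_{11}-YM_{12}Y).
\end{equation}

\begin{lemma}\label{small}
If the family is regular at $X_0$, then (\ref{ric}) at $T=0$ has the following property.
\begin{itemize}
\item[(S)] For each $\delta>0$ there are $L_0,\ep_0>0$ such that for every $\ep<\ep_0$ the equation has a solution on $|X-X_0|\le L_0$ which is holomorphic in $z\in\Delta$ and bounded by $\delta$.
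\end{itemize}
\end{lemma}

\begin{proof}
Take the space of solutions of (\ref{MK}) spanned at the point $(X_0,\tau)$ by the $e(a_\alpha(z))$. It depends holomorphically on $z$. Follow it backwards along the segments $(X_0+\omega s,\tau-s)$, $0\le s\le\tau$, $|\omega|\le\omega_0$, on which $\ep\Psi_s=\kappa(\omega M-K)\Psi$. Given $\eta>0$, we have $|\omega M-K+K_0|\le\eta$ on all these segments once $\tau,\omega_0,\ep$ are small. By (\ref{gap}), the Riccati equation along a segment gives, in the Euclidean norm,
\[
\ep\,\partial_s|Y|\le-g|Y|+C\eta(1+|Y|)^2,\qquad Y|_{s=0}=0 .
\]
If $C\eta(1+\delta)^2<g\delta$, the space remains a graph with $|Y|\le\delta$. Take $L_0=\omega_0\tau$.
\end{proof}

The time variable is not needed any more. List the entries of $Y$ as a vector $y$, beginning with the entry for $(b,a)$. At $T=0$, (\ref{ric}) has the form
\begin{equation}\label{F}
-i\ep y_X=F(y,\zeta,z)=A(z)y+E(z)\zeta+Q(y,\zeta,z).
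\end{equation}
The coefficients are holomorphic on $\Delta$, and $Q$ is a polynomial in $(y,\zeta)$ with terms of degrees two and three only. The matrix $A$ is diagonal, with entries $k_s=-i\kappa(b_\beta-a_\alpha)$. Thus
\begin{equation}\label{k}
k_s\ \text{is not constant},\qquad k_s(z_0)\ne0,\qquad k_1(z_0)>0 .
\end{equation}
By (\ref{elem}), the first row of $E(z_0)$ is a nonzero multiple of $f_{ab}$. Theorem \ref{t1} therefore follows from Proposition \ref{p1}, Lemma \ref{small} and the next statement.

\begin{proposition}\label{p2}
Let $\zeta(X)\in\mathbb R^R$ be smooth, with $\zeta(X_0)=0$. Suppose that $R$ equations of the form (\ref{F}), each with its own $z_0$ and $\Delta$, satisfy (\ref{k}) and (S), and that the first rows of their matrices $E(z_0)$ are linearly independent. Then $\zeta$ is real-analytic near $X_0$.
\end{proposition}

That analyticity lets slow solutions survive such a resonance is known from Neishtadt's work \cite{Ne}. Here we start from the solutions and use their dependence on $z$. We need a standard estimate, stated in the maximum norm.

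\begin{lemma}\label{dich}
Let $A=\operatorname{diag}(k_s)$ and $|\im(\mu k_s)|\ge\gamma|\mu|>0$ for all $s$. On $[-l,l]$ put
\[
(Gg)_s(x)=i\mu\int_{\mp l}^xe^{i\mu k_s(x-x')}g_s(x')\,dx'\qquad\text{if }\pm\im(\mu k_s)>0 .
\]
Then $\sup|Gg|\le\gamma^{-1}\sup|g|$. If $h_x=i\mu(Ah+g)$ and $|g|\le\gamma|h|/4+\eta$, then
\[
|h(x)|\le2w(x),\qquad w(x)=\eta/\gamma+e^{-\gamma|\mu|(l-|x|)/2}\sup|h| .
\]
\end{lemma}

\begin{proof}
The kernel is one-sided and bounded by $|\mu|e^{-\gamma|\mu||x-x'|}$, which gives the first claim. Since $w(x')\le e^{\gamma|\mu||x-x'|/2}w(x)$, the norm of $G$ for $\sup(|\cdot|/w)$ is at most $2/\gamma$. Also $|h-Gg|\le e^{-\gamma|\mu|(l-|x|)}\sup|h|$. Hence $\sup(|h|/w)\le1+\frac12\sup(|h|/w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
The constants $C,c$ and all radii and angles below depend only on the functions $F$ and the discs. In particular they do not depend on $\delta$, which will be taken small.

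Put $x=(X-X_0)/L_0$ and $\mu=L_0/\ep$. After decreasing $L_0$ we have $\|\zeta\|_{C^2[-1,1]}\le\delta$ in the variable $x$. We may also assume that for $\ep\ge\ep_0$ the solution vanishing at $x=0$ is bounded by $\delta$, since its derivative is $O(L_0/\ep_0)$. So each equation
\begin{equation}\label{mu}
y_x=i\mu F(y,\zeta,z)
\end{equation}
has, for \emph{every} $\mu>0$, a solution $y^*$ on $[-1,1]$ which is holomorphic in $z$ and bounded by $\delta$. Nothing is assumed about its dependence on $\mu$. In steps 1--3 we treat each equation separately.

\medskip\noindent
1. \emph{Solutions away from the resonance.} Since no $k_s$ is constant, there are points arbitrarily near $z_0$ at which no $k_s$ is real. By an affine change of $z$ we make one of them the origin, with $\{|z|\le1\}\subset\Delta$ and $|z_0|<1/2$. Choose $r<1/4$, $\theta<\pi/4$ and $\gamma>0$ so that
\[
|\im(\mu k_s(z))|\ge\gamma|\mu|\qquad\text{for }|z|\le r,\ |\arg\mu|\le\theta .
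\]
For these $(z,\mu)$, the contraction $y\mapsto G(E\zeta+Q(y,\zeta,z))$ gives a solution $y^+$ of (\ref{mu}) on $[-1,1]$, holomorphic in $(z,\mu)$, with $|y^+|\le C\delta$. From now on $|x|\le1/2$. Lemma \ref{dich}, applied to $y^+-y^*$, gives
\[
|y^+-y^*|\le C\delta e^{-\gamma\mu/4}\qquad(\mu>0,\ |z|\le r).
\]
Let $f=\sum f_j(x,\mu)z^j$ be either $y^+$ or $F(y^+,\zeta,z)$. Cauchy's estimates on the circles of radii $r$ and $1$ yield
\begin{equation}\label{coef}
\begin{aligned}
|f_j|&\le C\delta r^{-j}&&(|\arg\mu|\le\theta),\\
|f_j|&\le C\delta(1+r^{-j}e^{-\gamma\mu/4})&&(\mu>0).
\end{aligned}
\end{equation}

\noindent
2. \emph{A solution at $z_0$ which is holomorphic in $\mu$.} Let $s_0=\gamma r/4$, and form the truncated Borel sum
\[
\mathcal Sf=\int_0^{s_0}\mu e^{-\mu s}\Phi\,ds,\qquad
\Phi=\sum_{j\ge0}f_j(x,\mu)\frac{(\mu sz)^j}{j!}.
\]
Let $|z|\le1/2$ and $0\le s\le s_0$. By (\ref{coef}), $|\Phi|\le C\delta e^{s|\mu|/(2r)}$ in the sector, and $|\Phi|\le C\delta e^{s\mu/2}$ for $\mu>0$. Put $C_1=1/(2r\sin\theta)$. The Phragm\'en--Lindel\"of principle, applied to $\Phi\,e^{-s\mu/2\pm iC_1s\mu}$ in the two halves of the sector, gives
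\[
|\Phi|\le C\delta\exp\big(s\re\mu/2+C_1s|\im\mu|\big).
\]
Choose $\theta_1\in(0,\theta)$ with $C_1\tan\theta_1\le1/4$. Then
\begin{equation}\label{S1}
|\mathcal Sf|\le C\delta\qquad(|z|\le1/2,\ |\arg\mu|\le\theta_1).
\end{equation}
For $|z|\le r/2$ we have $|\Phi|\le C\delta e^{s|\mu|/2}$ for all $s>0$, while $\re\mu\ge0.7|\mu|$. The integral over $(0,\infty)$ can then be computed term by term and equals $f$. Hence
\begin{equation}\label{S2}
|\mathcal Sf-f|\le C\delta e^{-s_0|\mu|/5}\qquad(|z|\le r/2,\ |\arg\mu|\le\theta_1).
\end{equation}

The operator $\mathcal S$ multiplies each $f_j$ by a function of $\mu$ alone. So $\tilde y=\mathcal Sy^+$ satisfies
\[
\tilde y_x=i\mu\big(F(\tilde y,\zeta,z)+\mathcal E\big),\qquad
\mathcal E=\mathcal S[F(y^+,\zeta,z)]-F(\mathcal Sy^+,\zeta,z).
\]
The error $\mathcal E$ is holomorphic in $z$. It is $O(\delta)$ for $|z|\le1/2$ by (\ref{S1}), and $O(\delta e^{-s_0|\mu|/5})$ for $|z|\le r/2$ by (\ref{S2}). The three circles theorem gives $|\mathcal E|\le C\delta e^{-c|\mu|}$ at $z_0$.

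Now fix $z=z_0$, and let $y(x,\mu)$ solve (\ref{mu}) with $y(0,\mu)=\tilde y(0,\mu)$. By Gronwall's inequality, $|y-\tilde y|\le C\delta e^{(C|x|-c)|\mu|}$ as long as $|y|\le1$. So for some $l>0$ independent of $\delta$, this exact solution is holomorphic in $\mu$ and
\begin{equation}\label{yb}
|y(x,\mu)|\le C\delta\qquad(|x|\le l,\ |\arg\mu|\le\theta_1).
\end{equation}

\noindent
3. \emph{Derivatives.} Take the same $l$ and $\theta_1$ for all $R$ equations. Choose $\theta_2\in(0,\theta_1)$ so that none of the numbers $e^{\pm i\theta_2}k_s(z_0)$ is real, and let $\Sigma=\{\mu\ne0:|\arg\mu|\le\theta_2\}$. We claim that each $\partial_x^jy$ is bounded on $[-l/2,l/2]\times\Sigma$, with bound $C\delta$ for $j\le2$.

Suppose that the derivatives of order less than $j$ are bounded on some interval. Then $h=\partial_x^jy$ is $O(|\mu|)$ there by (\ref{mu}). It satisfies $h_x=i\mu(Ah+Q_yh+g)$, where $Q_y=O(\delta)$ and $g$ is bounded. Lemma \ref{dich} bounds $h$ on any smaller interval for $\mu\in\partial\Sigma$, and the Phragm\'en--Lindel\"of principle extends the bound to $\Sigma$. For $j\le2$ all these bounds carry the factor $\delta$. Starting from (\ref{yb}) and using intervals which decrease to $[-l/2,l/2]$ proves the claim.

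\medskip\noindent
4. \emph{Analyticity.} We use derivatives weighted by powers of a cutoff, a device from elliptic and parabolic regularity theory \cite{Ka,An}. For functions with compact support in $x$, let $\hat f=\int fe^{-i\xi x}dx$ and
\[
\|f\|=\frac1{2\pi}\int_{\mathbb R}\sup_{\mu\in\Sigma}|\hat f(\xi,\mu)|\,d\xi .
\]
This norm is submultiplicative and dominates $\sup|f|$. For functions supported in $[-1,1]$ it is at most $C\sup_\mu\|f\|_{C^2}$.

Take real $\chi,\chi_0\in C_c^\infty(-l/2,l/2)$ with $\chi=1$ near $0$ and $\chi_0=1$ on the support of $\chi$. Let $w$ be the vector formed by $\zeta$ and the $R$ solutions $y$, and put
\[
w_0=\chi_0w,\qquad w_j=\chi^j\partial_x^jw/j!\quad(j\ge1),\qquad w(\tau)=\sum_{j\ge0}w_j\tau^j ,
\]
the last being a formal series. By step 3 all $\|w_j\|$ are finite and $\|w_0\|\le C\delta$. The function $w(x+\tau\chi(x))$ satisfies (\ref{mu}) with the right side multiplied by $1+\tau\chi'$. Comparing Taylor coefficients at $\tau=0$ and taking Fourier transforms, we get for each equation and each $j\ge1$
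\begin{equation}\label{four}
\Big(\frac\xi\mu-A\Big)\hat y_j=E\hat\zeta_j+\hat H_j .
\end{equation}
Here $H_j$ is the coefficient of $\tau^j$ in $Q(w(\tau))+\tau\chi'F(w(\tau))$.

For $\xi>0$ the point $\mu=\xi/k_1(z_0)$ lies in $\Sigma$, and there the first component of the left side vanishes. The first rows of the $R$ matrices $E$ are independent, and $\hat\zeta_j$ does not depend on $\mu$. Hence
\[
|\hat\zeta_j(\xi)|\le C\sum\sup_{\mu\in\Sigma}|\hat H_j(\xi,\mu)|\qquad(\xi>0),
\]
where the sum is over the $R$ equations. Since $\zeta_j$ is real, $|\hat\zeta_j|$ is even, and so $\|\zeta_j\|\le C\sum\|H_j\|$.

On $\partial\Sigma$ the matrix $(\xi/\mu-A)^{-1}$ is bounded uniformly in $\xi\in\mathbb R$. The function $\hat y_j(\xi,\cdot)$ is bounded and holomorphic, so its supremum on $\Sigma$ equals that on $\partial\Sigma$. Thus (\ref{four}) also gives $\|y_j\|\le C(\|\zeta_j\|+\|H_j\|)$. Altogether,
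\[
\|w_j\|\le C\sum\|H_j\|\qquad(j\ge1),
\]
with $C$ independent of $j$ and $\delta$.

For the formal series $\mathcal N(\tau)=\sum_{j\ge1}\|w_j\|\tau^j$ this yields the coefficientwise inequality
\[
\mathcal N\ll C\big(\delta\mathcal N+\mathcal N^2+\mathcal N^3+\tau(1+\mathcal N)^3\big).
\]
Choose $\delta$ with $C\delta\le1/2$ and absorb the first term. Each coefficient on the right now involves only earlier coefficients of $\mathcal N$. By induction, $\mathcal N$ is majorized by the solution of
\[
\mathcal M=2C\big(\mathcal M^2+\mathcal M^3+\tau(1+\mathcal M)^3\big),\qquad\mathcal M(0)=0,
\]
which is holomorphic near $\tau=0$ by the implicit function theorem. Hence $|\partial_x^j\zeta|\le C^{j+1}j!$ where $\chi=1$. This proves Proposition \ref{p2} and Theorem \ref{t1}.
\end{proof}

\section{The second flow}

Let $\kappa=i$, $m=2$, $n\le2$ and $r_j=\sigma_j\bar q_j$. Then (\ref{ckp}) is
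\begin{equation}\label{nls}
-i\ep q_{j,T}=-\ep^2q_{j,XX}+uq_j ,
\end{equation}
where
\begin{equation}\label{pot}
u=2\sum_j\sigma_j|q_j|^2\quad(n=1),\qquad u_T=2\sum_j\sigma_j(|q_j|^2)_X\quad(n=2).
\end{equation}
These are the vector NLS and Yajima--Oikawa equations.

\begin{proof}[Proof of Theorem \ref{t2}]
Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{t1}. The proof that (a) implies (b) is the known one, combining Grenier's variables \cite{Gr} with a shrinking strip of analyticity as in \cite{CG,BKS}. It needs neither (G) nor (D).

Write $q_j=\alpha_je^{i\Theta_j/\ep}$ with $\alpha_j$ complex, $\beta_j=\Theta_{j,X}$ real, and $\Theta_j=S_j+\int_0^T(\beta_j^2+u)\,dT$. Then (\ref{nls}) follows from
\begin{equation}\label{gren}
\alpha_{j,T}+i\ep\alpha_{j,XX}=2\beta_j\alpha_{j,X}+\beta_{j,X}\alpha_j,\qquad
\beta_{j,T}=(\beta_j^2+u)_X ,
\end{equation}
together with (\ref{pot}), where $|q_j|=|\alpha_j|$. The initial data are $Z$. In terms of Fourier coefficients, with $\langle k\rangle=1+|k|$, put
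\[
\|f\|_s=\sum_{k\in\mathbb Z}\langle k\rangle\sup_{0\le T\le s_1/\nu}e^{(s-\nu T)\langle k\rangle}|\hat f_k(T)|,\qquad s\in\{s_1,2s_1\}.
\]
Here $s_1>0$ is so small that $\|Z\|_{2s_1}<\infty$, and $\nu$ is large.

The linear evolution on the left of (\ref{gren}) preserves each $|\hat f_k|$. The right sides are sums of terms $fg_X$, where $g$ is an unknown or its conjugate, and $f$ is another such function or a constant. Since $\langle k\rangle\int_0^Te^{-\nu\langle k\rangle(T-T')}dT'\le1/\nu$, the Duhamel integral of $fg_X$ has norm at most $\nu^{-1}\|f\|_s\|g\|_s$. For large $\nu$ we get a contraction on a fixed ball, in both norms and uniformly in $\ep\ge0$.

The solution for $\ep=0$ satisfies the equations for $\ep>0$ up to the term $i\ep\alpha_{j,XX}$. This term is $O(\ep)$ in $\|\cdot\|_{s_1}$, by the bound in $\|\cdot\|_{2s_1}$. So the two solutions differ by $O(\ep)$ in $\|\cdot\|_{s_1}$, and hence with all $X$-derivatives for $T\le s_1/(2\nu)$. On a shorter fixed interval the $\alpha_j$ stay away from zero. There $v_j=\sigma_j|\alpha_j|^2$ and $p_j=\beta_j-i\ep\alpha_{j,X}/\alpha_j$ converge as stated in (b). For $\ep=0$, equations (\ref{gren}) and (\ref{pot}) give (\ref{dkp}).
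\end{proof}

We end with three examples.

\medskip\noindent
1. $n=1$, $N=2$, $\sigma_1=\sigma_2=1$. For the defocusing Manakov system take
\[
q_1=(1+\eta(X))\,e^{2iX/\ep},\qquad q_2=e^{-2iX/\ep}\qquad(T=0),
\]
with $\eta$ real, smooth, $2\pi$-periodic and $|\eta|\le1/2$. The limit system is Zakharov's system
\[
p_{j,T}=(p_j^2+2v_1+2v_2)_X,\qquad v_{j,T}=2(v_jp_j)_X .
\]
At $T=0$ its speeds are $-2c$, where
\[
1-\frac{(1+\eta)^2}{(c-2)^2}-\frac1{(c+2)^2}=0 .
\]
The left side is positive at $c=0$ and at infinity, and tends to $-\infty$ at $c=\pm2$. So there are four distinct real roots. The system is strictly hyperbolic and has a smooth local solution for every such $\eta$. Nevertheless, by Theorem \ref{t2}, it describes the limit in the sense (\ref{reg}) only when $\eta$ is analytic. At each point $X_0$ where $\eta$ is not analytic, either $|W^\ep-W_0(X_0)|$ or $|\ep W^\ep_X|$ stays above a positive constant along some sequence $(X,T,\ep)\to(X_0,0,0)$.

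\medskip\noindent
2. $n=N=1$, $\sigma_1=-1$. For the focusing NLS equation the same conclusion holds at every point where the amplitude is positive and the amplitude or the phase is not analytic. For $C^\infty$ data this gives a rigorous form of the sensitivity observed in \cite{CM}. It includes the non-analytic data for which the elliptic limit system is solvable for $T\ge0$.

\medskip\noindent
3. $n=3$, $m=2$. Here (\ref{ckp}) is the stationary KP equation with self-consistent sources of \cite{XZ}. Since $\B'(p)=2p$, Theorem \ref{t1} applies in both scalings wherever the $P_j$ are distinct and $\Lambda$ has $2N+2$ distinct finite critical values.

\medskip
These results concern strong convergence, as $\ep\to0$ through all small values, for profiles independent of $\ep$. They make no claim about weak limits, about data with $\ep$-dependent corrections, or about solutions of the hierarchy with sources which depend on $T_n$. Sufficiency of analyticity has been proved here only for the flows of Theorem \ref{t2}.

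\end{document}
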